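\documentclass[10pt]{article}
\usepackage{amsmath, amsthm, amssymb, amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\L}{\mathbb{L}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\la}{\lambda}
\newcommand{\ab}{\bar{a}}
\newcommand{\uw}{{\underline{w}}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\scal}[1]{\langle #1 \rangle}
\DeclareMathOperator{\GL}{GL}
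\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Res}{Res}

\title{A Littlewood-Richardson formula in algebraic cobordism of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We compute all structure constants of the algebraic cobordism of a Grassmannian in the basis of Kempf-Laksov resolutions of Schubert varieties. They are coefficients of a single explicit product of power series. We deduce a formula for the product of any two Bott-Samelson classes in the Bott-Samelson basis. We also extend the product formula of Hornbostel and Perrin to homogeneous Schubert varieties in any $G/P$ and to all equivariant resolutions.
\end{abstract}

\section{Introduction}

We work over a field $\kk$ of characteristic zero. We write $\Omega^*$ for algebraic cobordism \cite{LM}, $\L$ for its coefficient ring and $F$ for the universal formal group law. For a projective homogeneous space $X = G/P$, one obtains a basis of $\Omega^*(X)$ by choosing a resolution of every Schubert variety. The basic problem of Schubert calculus is to find the multiplication table of such a basis.

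Let $X = \Gr(k,n)$ and $m = n-k$. The Schubert varieties $X_\la$, of dimension $|\la|$, are indexed by the set $\P(k,n)$ of partitions in the $k \times m$ rectangle. Each has a unique Bott-Samelson resolution $\Xt_\la$, and the smooth ones correspond to the rectangles $b^a$. Hornbostel and Perrin \cite[Theorem 1.1]{HP} proved that
\begin{equation}\label{eq:HP}
[X_{b^a}] \cdot [\Xt_\la] =
\begin{cases}
[\Xt_{(\la^\vee)^{\vee_Z}}] & \text{if } \la \geq (b^a)^\vee,\\
0 & \text{otherwise,}
\end{cases}
\end{equation}
where $\vee$ and $\vee_Z$ denote complements in the $k \times m$ and $a \times b$ rectangles. They proposed this as a step towards a Littlewood-Richardson rule for the universal formal group law, which would extend the rule of Buch \cite{Bu} in $K$-theory. They also predicted analogues of \eqref{eq:HP} for the resolutions of Zelevinsky \cite{Ze} and for other homogeneous spaces. In this article we compute all products in $\Omega^*(X)$, with no smoothness assumption, and we prove both kinds of analogues.

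Here is what was known. Chevalley formulas and multiplication algorithms for $G/B$ are given in \cite{HK}, \cite{CPZ}, see also \cite{LiZ}. Goldin and Zhong \cite{GZ} express the structure constants of the basis dual to the Bott-Samelson basis in terms of the coefficients which expand an arbitrary word in the formal Demazure algebra. Giambelli and Gysin formulas are due to Hudson and Matsumura \cite{HM} and to Nakagawa and Naruse \cite{NN1}, \cite{NN2}. Hudson, Matsumura and Perrin \cite{HMP} proved the analogue of \eqref{eq:HP} for the inclusion of full flag varieties $\mathrm{Fl}_{n-1} \subset \mathrm{Fl}_n$. For the hyperbolic formal group law, Lenart, Zehr and Zhong \cite{LZZ} obtained a duality theorem for Kazhdan-Lusztig Schubert classes. We know of no earlier closed formula for all structure constants of a basis of resolutions in the universal case.

\medskip

Our first result concerns the resolutions of Kempf and Laksov \cite{KL}. Set $a_i(\la) = \la_{k+1-i}+i$ for $i \in [1,k]$, and let $\ab_1(\la) < \dots < \ab_m(\la)$ be the remaining elements of $[1,n]$. With $E_\bullet$ the standard flag, the Kempf-Laksov resolution of $X_\la$ is
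\begin{equation}\label{eq:KL}
Y_\la = \{ V_1 \subset \dots \subset V_k \ | \ \dim V_i = i, \ V_i \subset E_{a_i(\la)} \}, \qquad V_\bullet \mapsto V_k.
\end{equation}
Let $\chi$ be the inverse of $F$, write $x +_F y = F(x,y)$ and $x -_F y = F(x,\chi(y))$, and set
$$p(x) = \sum_{r \geq 0} [\p^r] x^r, \qquad \phi(x) = -\frac{x}{\chi(x)},$$
$$D(x_1,\dots,x_r) = \prod_{i} p(x_i) \prod_{h<i} (x_i -_F x_h).$$

\begin{theorem}[Theorem \ref{thm:LR}]\label{intro:LR}
We have $[Y_\la] \cdot [Y_\mu] = \sum_\nu c_{\la\mu}^\nu [Y_\nu]$ in $\Omega^*(X)$, where $c_{\la\mu}^\nu \in \L$ is the coefficient of
$\prod_{i=1}^k u_i^{a_i(\la)-1} v_i^{a_i(\mu)-1} \prod_{j=1}^m z_j^{\ab_j(\nu)-1}$
in the power series
$$D(u) D(v) D(z) \prod_{j=1}^m \phi(z_j) \prod_{i=1}^k \prod_{j=1}^m F(u_i,z_j) F(v_i,z_j).$$
\end{theorem}

We prove this for split Grassmann bundles, so the torus-equivariant structure constants are obtained as well. The main new ingredient is a geometric description of the Poincar\'e dual basis (Theorem \ref{thm:dual}). It consists of the Kempf-Laksov resolutions of the \emph{dual} Grassmannian, twisted by $\phi$ along their boundary divisors. Corollary \ref{cor:tableaux} rewrites Theorem \ref{intro:LR} as a weighted count of classical Littlewood-Richardson tableaux.

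Next we return to the Bott-Samelson basis. For a series $f(z_1,\dots,z_m)$, set
\begin{equation}\label{eq:bracket}
\scal{f}_\nu = \text{coefficient of } \prod_j z_j^{\ab_j(\nu)-1} \text{ in } f(z) D(z) \prod_j \phi(z_j).
\end{equation}
In Section \ref{sec:BS} we write down a series $\cB_\la(z)$ representing $[\Xt_\la]$. A connected skew diagram $\tau$, written as $\la/\nu$ in the smallest rectangle containing it, is given the weight $d_\tau = \scal{\cB_\la}_\nu$.

\begin{theorem}[Theorem \ref{thm:BS}]\label{intro:BS}
For all $\la,\mu \in \P(k,n)$ we have
$$[\Xt_\mu] \cdot [\Xt_\la] = \sum_{\nu \leq \rho} \ \sum_{\cT} \ \scal{\cB_\mu \cB_\la}_\rho \prod_{\tau \in \cT} (-d_\tau) \ [\Xt_\nu],$$
where $\nu,\rho \in \P(k,n)$ and $\cT$ runs over the tilings of $\rho/\nu$ by connected skew diagrams (Definition \ref{def:tiling}).
\end{theorem}

The class $[\Xt_\mu]$ may be replaced here by any element of $\Omega^*(X)$. Our third result explains why the product \eqref{eq:HP} has only one term. Let $G$ be split reductive with Borel subgroup $B \subset P$ and Weyl group $W$. A set $I$ of simple roots defines a Levi subgroup $L_I$ and a \emph{homogeneous} Schubert variety $X_I = L_IP/P$. Let $w_0$ and $w_I$ be the longest elements of $W$ and $W_I$.

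\begin{theorem}[Theorem \ref{thm:GP}]\label{intro:GP}
Let $Y \to X_w$ be any $B$-equivariant resolution of a Schubert variety in $G/P$. In $\Omega^*(G/P)$ we have
$$[X_I] \cdot [Y] =
\begin{cases}
[Y^0] & \text{if } w \in w_0W_IW_P,\\
0 & \text{otherwise.}
\end{cases}$$
Here $Y^0$ is a component of the fixed locus of a one-parameter subgroup in $Y$, and it is a resolution of $X_{w_Iw_0w}$. If $Y$ is a Bott-Samelson resolution, then so is $Y^0$, for an explicit reduced word.
\end{theorem}

This contains \eqref{eq:HP} and the product formula of \cite{HMP}, and it applies to Zelevinsky's resolutions. If $P$ is the maximal parabolic subgroup of a long root, it covers every smooth Schubert variety.

The formulas of Theorems \ref{intro:LR} and \ref{intro:BS} are not cancellation-free. In the last section we give some examples, and we show that the structure constants obey no sign rule of the kind known for Chow groups and $K$-theory (Proposition \ref{prop:signs}).

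\section{Products of Kempf-Laksov classes}

\subsection{Notation}

All varieties are quasi-projective, and their geometric properties are checked over an algebraic closure of $\kk$. By Mishchenko's theorem, $p(x) = 1/\partial_yF(x,0)$ is the derivative of the logarithm of $F$.

We call two projective morphisms $f : Y \to X$ and $f' : Y' \to X$ of smooth varieties \emph{transverse} if the scheme $Y \times_X Y'$ is empty or smooth of the expected dimension. Base change and the projection formula then give
\begin{equation}\label{eq:transverse}
f_*(\alpha) \cdot f'_*(\alpha') = (Y \times_X Y' \to X)_*(\alpha\alpha').
\end{equation}
Here and below, obvious pull-backs are omitted.

In this section we work over a smooth connected variety $S$, and $\int_Y$ denotes the push-forward from $Y$ to $S$. Let $E = L_1 \oplus \dots \oplus L_n$ be a sum of line bundles on $S$. Set $t_h = c_1(L_h)$, $E_i = L_1 \oplus \dots \oplus L_i \subset E$ and $E_i^* = L_1^* \oplus \dots \oplus L_i^* \subset E^*$. For $0 \leq k \leq n$, let $X = \Gr(k,E)$, with tautological subbundle $\cV$ and quotient bundle $\cQ$. Since $X$ is cellular over $S$, the $\Omega^*(S)$-module $\Omega^*(X)$ is free of rank $\binom{n}{k}$.

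The map $\la \mapsto A(\la) = \{a_1(\la),\dots,a_k(\la)\}$ identifies $\P(k,n)$ with the set of $k$-subsets of $[1,n]$. Define $Y_\la \to X$ by \eqref{eq:KL}. The same construction for $E^*$ and the complementary subset gives
$$Y^\nu = \{ W_1 \subset \dots \subset W_m \subset E^* \ | \ \dim W_j = j, \ W_j \subset E^*_{\ab_j(\nu)} \},$$
with the morphism $\pi^\nu : Y^\nu \to X$ sending $W_\bullet$ to $W_m^\perp$. When $S$ is a point, $\pi^\nu$ is a resolution of the opposite Schubert variety $X^\nu$, of codimension $|\nu|$, and is equivariant for the group $B^-$ of lower-triangular matrices. With $V_0 = W_0 = 0$, set
$$u_i = c_1((V_i/V_{i-1})^*) \in \Omega^1(Y_\la), \qquad z_j = c_1((W_j/W_{j-1})^*) \in \Omega^1(Y^\nu).$$
These are Chern roots of $\cV^*$ and of $\cQ$ respectively. We use the same letters for indeterminates.

\subsection{Push-forward formulas}

Let $\cE$ be a vector bundle on a smooth variety $S'$, with Chern roots $e_h$. Let $\pi : \p(\cE) \to S'$ be the bundle of lines in $\cE$ and $u = c_1(\cO(1))$. Quillen's formula (see \cite{Q}, and \cite{Vi} or \cite[Section 3]{HM} for algebraic cobordism) states that for $f \in \Omega^*(S')[[x]]$,
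\begin{equation}\label{eq:Quillen}
\pi_* f(u) = \Res_x \frac{f(x) p(x)}{\prod_h (x +_F e_h)}.
\end{equation}
The denominator is invertible in $\Omega^*(S')((x))$ since Chern classes are nilpotent, and $\Res_x$ is the coefficient of $x^{-1}$. In rank two, with $r_h = \chi(e_h)$, the formula becomes
\begin{equation}\label{eq:rank2}
\pi_* f(u) = \frac{f(r_1)}{r_1 -_F r_2} + \frac{f(r_2)}{r_2 -_F r_1},
\end{equation}
where the right hand side is first computed as a power series in $r_1,r_2$, see \cite[Section 2]{HK}. The next lemma is a Gysin formula of the type studied in \cite{DP} and \cite{NN2}.

\begin{lemma}\label{lem:Gysin}
Set
$$N_\la(u) = \prod_{i=1}^k \prod_{h \leq a_i(\la)} (u_i +_F t_h), \qquad N^\nu(z) = \prod_{j=1}^m \prod_{h \leq \ab_j(\nu)} (z_j -_F t_h).$$
For power series $f$ with coefficients in $\Omega^*(S)$, we have
$$\int_{Y_\la} f(u) = \Res_u \frac{f(u) D(u)}{N_\la(u)}, \qquad \int_{Y^\nu} f(z) = \Res_z \frac{f(z) D(z)}{N^\nu(z)},$$
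where the residue is taken in each variable.
\end{lemma}

\begin{proof}
The variety $Y_\la$ is the tower of the projective bundles $\p(E_{a_i(\la)}/V_{i-1})$. By the Whitney formula, the denominator of \eqref{eq:Quillen} for the $i$-th bundle is $\prod_{h \leq a_i(\la)} (x +_F t_h) / \prod_{h<i} (x -_F u_h)$. Apply \eqref{eq:Quillen} for $i = k,\dots,1$. The second formula is the first one for $E^*$.
\end{proof}

We say that a symmetric series in $z_1,\dots,z_m$ \emph{represents} the class in $\Omega^*(X)$ obtained by substituting the Chern roots of $\cQ$.

\begin{lemma}\label{lem:graph}
Let $Y$ be smooth and projective over $S$ and let $f : Y \to X$ be an $S$-morphism. Let $u_1,\dots,u_k$ be Chern roots of $f^*\cV^*$. Then $[Y \to X]$ is represented by $\int_Y \prod_{i,j} F(u_i,z_j) \in \Omega^*(S)[[z]]$.
\end{lemma}

\begin{proof}
The graph of $f$ in $Y \times_S X$ is the zero scheme of the composition $f^*\cV \to E \to \cQ$. It has codimension $km$, so its class is the top Chern class $\prod_{i,j} F(u_i,z_j)$ of $f^*\cV^* \otimes \cQ$, by \cite[Lemma 6.6.7]{LM}. Now push forward to $X$.
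\end{proof}

The following vanishing is the reason for introducing $\phi$. Note that $\phi(0) = 1$.

\begin{lemma}\label{lem:vanish}
Let $L$ and $M$ be line bundles on a smooth variety $S'$ and let $\pi : \p(M \oplus L) \to S'$. Then $\pi_* \phi(c_1(\cO(1) \otimes M)) = 0$.
\end{lemma}

\begin{proof}
Tensoring $M \oplus L$ with $M^*$ replaces $\cO(1)$ by $\cO(1) \otimes M$, so we may assume that $M$ is trivial. Then $r_2 = 0$ in \eqref{eq:rank2}, and $\phi(r_1)/r_1 + 1/\chi(r_1)$ is the zero series.
\end{proof}

\subsection{The dual basis}

\begin{definition}
For $\nu \in \P(k,n)$, set
$$\xi^\nu = \pi^\nu_* \Big( \prod_{j=1}^m \phi(z_j -_F t_{\ab_j(\nu)}) \Big) \in \Omega^{|\nu|}(X).$$
\end{definition}

\begin{theorem}\label{thm:dual}
We have $\int_X [Y_\la] \cdot \xi^\nu = \delta_{\la\nu}$ for all $\la,\nu \in \P(k,n)$. In particular, $([Y_\la])$ and $(\xi^\nu)$ are dual bases of $\Omega^*(X)$ over $\Omega^*(S)$.
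\end{theorem}

\begin{proof}
The second claim follows from the first, since $\Omega^*(X)$ is free of rank $\binom{n}{k}$. We prove the first by induction on $n$. If $k = 0$ or $k = n$, then $X = Y_\la = Y^\nu = S$ and $z_j = t_j$ for all $j \leq m$, so both classes are equal to $1$.

Assume $0<k<n$. Write $E' = E_{n-1}$, $L = L_n$, $X'_0 = \Gr(k,E')$ and $X'_1 = \Gr(k-1,E')$. Consider the following four varieties, each mapping to $X$ through $V$:
$$\begin{array}{l}
\Gamma_0 = \{ (U,V) \in X'_0 \times_S X \ | \ V = U \}, \\[2pt]
\Gamma_1 = \{ (U,V) \in X'_1 \times_S X \ | \ V \supset U \}, \\[2pt]
\Gamma^0 = \{ (U',V) \in X'_0 \times_S X \ | \ V \subset U' \oplus L \}, \\[2pt]
\Gamma^1 = \{ (U',V) \in X'_1 \times_S X \ | \ V = U' \oplus L \}.
\end{array}$$
In each case the first projection is an isomorphism or a projective bundle. The dimensions over $S$ are $km-k$, $km$, $km$ and $km-m$. Set $d = c_1(((U' \oplus L)/V) \otimes L^*)$ on $\Gamma^0$ and $d = 0$ on $\Gamma^1$.

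Let $\epsilon = 1$ if $n \in A(\la)$ and $\epsilon = 0$ otherwise, and define $\la'$ by $A(\la') = A(\la) \setminus \{n\}$. Define $\eta$ and $\nu'$ from $\nu$ in the same way. We then have varieties $Y_{\la'}$ over $X'_\epsilon$ and $Y^{\nu'}$ over $X'_\eta$, and we claim that
$$Y_\la = Y_{\la'} \times_{X'_\epsilon} \Gamma_\epsilon, \qquad Y^\nu = Y^{\nu'} \times_{X'_\eta} \Gamma^\eta.$$
For $\epsilon = 0$ the whole flag $V_\bullet$ lies in $E'$. For $\epsilon = 1$ we have $U = V_{k-1} \subset E'$, and the only condition on $V_k$ is to contain $U$. For $\eta = 1$ the whole flag $W_\bullet$ lies in $E^*_{n-1}$, so $W_m^\perp = U' \oplus L$. For $\eta = 0$ we have $W_{m-1}^\perp = U' \oplus L$, and the only condition on $V = W_m^\perp$ is to lie in this space. This proves the claim. In the last case $(W_m/W_{m-1})^* = (U' \oplus L)/V$, so $z_m -_F t_n = d$. By smooth base change we get
$$[Y_\la] = (\Gamma_\epsilon \to X)_* [Y_{\la'}], \qquad \xi^\nu = (\Gamma^\eta \to X)_* \big( \phi(d)\, \xi^{\nu'} \big).$$
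We will see that $\Gamma_\epsilon$ and $\Gamma^\eta$ are always transverse. Hence \eqref{eq:transverse} gives
\begin{equation}\label{eq:induction}
\int_X [Y_\la] \cdot \xi^\nu = \int_{\Gamma} \phi(d) \cdot [Y_{\la'}] \cdot \xi^{\nu'}, \qquad \Gamma = \Gamma_\epsilon \times_X \Gamma^\eta.
\end{equation}
The descriptions of $\Gamma$ below hold for its functor of points, since they only use that a subbundle of $E'$ contained in $U' \oplus L$ is contained in $U'$.

If $(\epsilon,\eta) = (0,1)$, then $L \subset V \subset E'$, so $\Gamma$ is empty and \eqref{eq:induction} vanishes.

If $\epsilon = \eta$, then $U \subset U'$ and the ranks agree, so $U = U'$. Moreover $V = U$ for $\epsilon = 0$ and $V = U \oplus L$ for $\epsilon = 1$. Thus $\Gamma = X'_\epsilon$, which is smooth of the expected dimension, and $d = 0$ on $\Gamma$. By induction, \eqref{eq:induction} equals $\delta_{\la'\nu'} = \delta_{\la\nu}$.

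If $(\epsilon,\eta) = (1,0)$, then $\Gamma = \{ U \subset V \subset U' \oplus L \}$. Let $S'$ be the bundle of flags $U \subset U' \subset E'$ of ranks $k-1$ and $k$, and let $M = U'/U$. Then $\Gamma$ is the bundle $\p(M \oplus L)$ over $S'$, with $\cO(-1) = V/U$. It is smooth over $S$ of the expected dimension $k(m-1) + (k-1) + 1 = km$. Taking determinants gives $(U' \oplus L)/V \simeq \cO(1) \otimes M \otimes L$, so $d = c_1(\cO(1) \otimes M)$. The classes $[Y_{\la'}]$ and $\xi^{\nu'}$ are both pulled back from $S'$. Hence \eqref{eq:induction} vanishes by Lemma \ref{lem:vanish} and the projection formula.
\end{proof}

\begin{remark}
1. The element $z_j -_F t_{\ab_j(\nu)}$ is the class of the divisor of $Y^\nu$ on which $W_j \subset E^*_{\ab_j(\nu)-1}$. In $K$-theory we have $\phi(c_1(L)) = [L^*]$. So Theorem \ref{thm:dual} is a cobordism version of the duality between structure sheaves of Schubert varieties and ideal sheaves of boundaries of opposite Schubert varieties, see \cite{Bu}, \cite{Br}. An induction along the blow-up $\Gamma_1 \to X$ was used for Witt groups by Balmer and Calm\`es \cite{BC}.

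2. Our resolutions keep a complete flag in $V_k$, as do the universal Schur functions of \cite{NN1}. The variant in \cite{HM} omits those $V_i$ with $i<k$ for which $a_i(\la) = m+i$.
\end{remark}

\subsection{Structure constants}

\begin{theorem}\label{thm:LR}
In $\Omega^*(\Gr(k,E))$ we have $[Y_\la] \cdot [Y_\mu] = \sum_\nu c_{\la\mu}^\nu [Y_\nu]$ with
$$c_{\la\mu}^\nu = \Res_{u,v,z} \frac{D(u) D(v) D(z)}{N_\la(u) N_\mu(v) N^\nu(z)} \prod_{j} \phi(z_j -_F t_{\ab_j(\nu)}) \prod_{i,j} F(u_i,z_j) F(v_i,z_j).$$
\end{theorem}

\begin{proof}
Let $\alpha \in \Omega^*(X)$ be represented by $f(z)$. By Theorem \ref{thm:dual}, the projection formula and Lemma \ref{lem:Gysin}, the coefficient of $[Y_\nu]$ in $\alpha$ is
\begin{equation}\label{eq:coefficient}
\int_X \alpha \cdot \xi^\nu = \Res_z \frac{f(z) D(z)}{N^\nu(z)} \prod_j \phi(z_j -_F t_{\ab_j(\nu)}).
\end{equation}
By Lemmas \ref{lem:graph} and \ref{lem:Gysin}, the class $[Y_\la]$ is represented by
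$$\Res_u \frac{D(u)}{N_\la(u)} \prod_{i,j} F(u_i,z_j).$$
Take for $f$ the product of this series with the corresponding one for $\mu$.
\end{proof}

For $S = (\p^N)^n$ with its $n$ tautological line bundles and $N \to \infty$, this gives the structure constants of torus-equivariant cobordism. From now on $S$ is a point. Then all $t_h$ vanish, the denominators are monomials, and we obtain Theorem \ref{intro:LR}. Formula \eqref{eq:coefficient} takes the following form.

\begin{corollary}\label{cor:expand}
The class represented by $f(z)$ is $\sum_\nu \scal{f}_\nu [Y_\nu]$.
\end{corollary}

We now relate Theorem \ref{intro:LR} to tableaux. Let $\alpha,\beta \in \Z^k$ and $\gamma \in \Z^m$ have entries at most $n$. Suppose that they are rearrangements of $a(\la)$, $a(\mu)$ and $\ab(\nu)$ for some $\la,\mu,\nu \in \P(k,n)$. We then let $\mathrm{LR}(\alpha,\beta,\gamma)$ be the number of Littlewood-Richardson tableaux of shape $\nu^\vee/\la^\vee$ and content $\mu^\vee$, multiplied by the signs of the three rearrangements. In all other cases set $\mathrm{LR}(\alpha,\beta,\gamma) = 0$. Write $x -_F y = (x-y) g(x,y)$ and define $r^\nu_{\alpha\beta\gamma} \in \L$ by
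\begin{align*}
\sum_{\alpha,\beta,\gamma} r^\nu_{\alpha\beta\gamma} u^\alpha v^\beta w^\gamma
= {} & \prod_i p(u_i) p(v_i) \prod_j p(-w_j) \phi(-w_j)^{\ab_j(\nu)-1} \\
& \times \prod_{h<i} g(u_i,u_h) g(v_i,v_h) \prod_{h<j} g(-w_h,-w_j) \\
& \times \prod_{i,j} g(u_i,-w_j) g(v_i,-w_j).
\end{align*}
For the additive formal group law this series is $1$.

\begin{corollary}\label{cor:tableaux}
We have the finite sum
$$c_{\la\mu}^\nu = \sum_{\alpha,\beta,\gamma} r^\nu_{\alpha\beta\gamma} \, \mathrm{LR}\big(a(\la)-\alpha, \, a(\mu)-\beta, \, \ab(\nu)-\gamma\big).$$
\end{corollary}

\begin{proof}
Make the change of variables $z_j = \chi(-w_j)$ in the residue of Theorem \ref{thm:LR}. We have
$$\begin{array}{ll}
p(z_j)\,dz_j = p(-w_j)\,dw_j, & F(u_i,z_j) = (u_i+w_j) g(u_i,-w_j), \\[3pt]
\phi(z_j) z_j^{-r} = \phi(-w_j)^{r-1} w_j^{-r}, \quad & z_j -_F z_h = (w_j-w_h) g(-w_h,-w_j).
\end{array}$$
So the integrand becomes the above series times the integrand for the additive law. The numerator of the latter is alternating in each of $u$, $v$ and $w$. By Theorem \ref{intro:LR} for Chow groups and the classical Littlewood-Richardson rule, its relevant coefficients are the numbers $\mathrm{LR}$.
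\end{proof}

\section{Products with homogeneous Schubert varieties}

\subsection{Notation}

In this section $G$ is a split reductive group, $T \subset B \subset P$ are a maximal torus, a Borel and a parabolic subgroup, and $X = G/P$. We use the same letter for an element of $W$ and a lift to $G$, and $X_w$ is the closure of $BwP/P$.

Fix a set $J$ of simple roots. Let $L = L_J$, let $U$ be the unipotent radical of the standard parabolic subgroup $P_J = LU$, and set $B_L = B \cap L$. Choose a dominant cocharacter $\gamma$ of $T$ with centralizer $L$. For any parabolic subgroup $R \supset B$, the connected components of the fixed locus $(G/R)^\gamma$ are the orbits $LxR/R$ with $x \in W$.

Let $\overline{x}$ be the shortest element of $W_Jx$. If $v = \overline{v}$, then $L \cap vBv^{-1} = B_L$. Moreover, for a simple root $\alpha$, Deodhar's lemma says that
\begin{equation}\label{eq:Deodhar}
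\overline{vs_\alpha} = v \ \text{ if } v(\alpha) \in J, \qquad \overline{vs_\alpha} = vs_\alpha \ \text{ otherwise.}
\end{equation}
In the second case $v(\alpha)$ is not a root of $L$.

\subsection{Fixed points in resolutions}\label{subsec:fixed}

Let $f : Y \to X_w$ be a $B$-equivariant resolution, with $Y$ smooth and projective. By equivariance, $f$ is an isomorphism over $BwP/P$. Let $y$ be the point over $wP$, and let $Y^0$ be the connected component of $Y^\gamma$ containing $y$. It is smooth and $B_L$-stable. The cell $BwP/P$ is a product of root subgroups, so its $\gamma$-fixed locus is $B_LwP/P$. Hence $Y^0$ is a resolution of the closure of $B_LwP/P$.

We now describe $Y^0$ for the usual resolutions. Let $P_1,\dots,P_l$ and $R_0 = B,R_1,\dots,R_l$ be standard parabolic subgroups with $R_{i-1},R_i \subset P_i$ and $R_l \subset P$. With $x_0$ the base point of $G/B$, the associated \emph{tower} is
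$$\Big\{ (x_i) \in \prod_{i=1}^l G/R_i \ \Big| \ x_{i-1} \text{ and } x_i \text{ have the same image in } G/P_i \text{ for all } i \Big\}.$$
It is an iterated bundle with fibers $P_i/R_i$ and maps to $X$ through $x_l$. The Bott-Samelson variety $\Xt_\uw$ of a word $\uw = (\beta_1,\dots,\beta_l)$ in the simple roots is the tower with $R_i = B$ and $P_i$ the minimal parabolic subgroup of $\beta_i$. It resolves its image exactly when $\uw$ is a reduced word for the shortest element of a coset $wW_P$. Zelevinsky's resolutions are towers as well, see \cite{Ze}, \cite{Pe}.

Assume that the resolution $Y$ is a tower. Since $y$ is $T$-fixed, we may write $y = (w_1 \cdots w_iR_i)_i$ with $w_i \in W_{P_i}$. Set $v_0 = 1$ and $v_i = \overline{w_1 \cdots w_i}$. For $Y = \Xt_\uw$ we have $w_i = s_{\beta_i}$, and the $v_i$ are computed one after the other by \eqref{eq:Deodhar}. In this case let $\uw^J$ be the word formed, in order, by those roots $v_{i-1}(\beta_i)$ which lie in $J$. This is a version for words of the pattern map of Billey and Braden \cite{BB}.

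\begin{lemma}\label{lem:fixed}
If $Y$ is a tower, then $Y^0$ is the tower for the group $L$ given by
$$P_i' = L \cap v_iP_iv_i^{-1}, \qquad R_i' = L \cap v_iR_iv_i^{-1}.$$
It maps to $X$ through $L/R'_l \to X$, $qR'_l \mapsto qv_lP$. If $Y = \Xt_\uw$, then $Y^0$ is the Bott-Samelson variety of $\uw^J$ for $L$.
\end{lemma}

\begin{proof}
The groups $P_i'$ and $R_i'$ contain $B_L$. By \eqref{eq:Deodhar} we have $v_i = \overline{v_{i-1}w_i} \in v_{i-1}W_{P_i}$, so $v_{i-1}P_i = v_iP_i$. The component of $\prod_i (G/R_i)^\gamma$ containing $y$ is $\prod_i Lv_iR_i/R_i = \prod_i L/R'_i$. Its factors of index $i-1$ and $i$ both map to $Lv_iP_i/P_i = L/P'_i$ by the natural projections, and $x_0$ maps to the base point of $L/P_1'$. So the intersection of this component with $Y$ is the stated tower. It is connected, open and closed in $Y^\gamma$, and it contains $y$. Therefore it equals $Y^0$.

For $Y = \Xt_\uw$ we have $R'_i = B_L$. The group $P'_i = L \cap v_{i-1}P_iv_{i-1}^{-1}$ is the minimal parabolic subgroup of $v_{i-1}(\beta_i)$ if this root is in $J$, and is $B_L$ otherwise. Steps of the second kind can be deleted from the tower.
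\end{proof}

\subsection{Fiber product and cobordism}

Let $Z = Lw_0P/P$. It is a connected component of $X^\gamma$.

\begin{proposition}\label{prop:fiber}
Let $f : Y \to X_w$ be a $B$-equivariant resolution. If $wP \notin Z$, then $Y \times_X Z$ is empty. If $wP \in Z$, then $Y$ and $Z$ are transverse and $Y \times_X Z = Y^0$.
\end{proposition}

\begin{proof}
The orbit $O = P_Jw_0P/P = UZ$ is open and $B$-stable. For $u \in U$ and $z \in Z$ we have $\lim_{t \to 0} \gamma(t)uz = z$, so $O^\gamma = Z$. If $X_w$ meets $Z$, then the dense cell $BwP/P$ meets $O$ and is therefore contained in $O$. This forces $wP \in O^\gamma = Z$ and proves the first claim.

Assume $wP \in Z$. The action map $U \times Z = P_J \times^L Z \to O$ is a morphism of homogeneous $P_J$-spaces, so it is smooth and surjective. By the above limit, its fiber over $z \in Z$ is the stabilizer of $z$ in $U$. This is a unipotent group in characteristic zero, so it is irreducible. Since $f$ is $U$-equivariant, the base change of the action map along $f$ is
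$$U \times f^{-1}(Z) \to f^{-1}(O), \qquad (u,x) \mapsto ux.$$
This map is again smooth and surjective, with irreducible fibers of the same dimension. Hence the scheme $f^{-1}(Z)$ is smooth and irreducible of the expected dimension, and it meets the $U$-stable open set $f^{-1}(BwP/P)$.

On that open set $f$ is injective, and $\gamma$ acts trivially on $Z$. So $\gamma$ acts trivially on a dense subset of $f^{-1}(Z)$, hence on all of it. As $y \in f^{-1}(Z)$, we get $f^{-1}(Z) \subset Y^0$. Conversely $f(Y^0)$ is a connected subset of $X^\gamma$ containing $wP$, so it lies in $Z$.
\end{proof}

Given a set $I$ of simple roots, we apply this to $J = -w_0(I)$. The element $\sigma = w_0w_J = w_Iw_0$ maps $J$ onto $I$. It conjugates $L$ to $L_I$ and $B_L$ to $B \cap L_I$, and we have $\sigma Z = w_0Z = X_I$.

\begin{theorem}\label{thm:GP}
Let $f : Y \to X_w$ be a $B$-equivariant resolution. If $w \notin w_0W_IW_P$, then $[X_I] \cdot [Y] = 0$. Otherwise $\sigma f : Y^0 \to X$ is a resolution of $X_{\sigma w}$ and
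$$[X_I] \cdot [Y] = [\sigma f : Y^0 \to X].$$
If $Y$ is a tower, so is this resolution. For $Y = \Xt_\uw$ it is $\Xt_{\sigma(\uw^J)}$.
\end{theorem}

\begin{proof}
We lift $\sigma$ to a product of elements of root subgroups. It then acts trivially on $\Omega^*(X)$ by homotopy invariance, so $[X_I] = [Z]$. The condition $wP \in Z$ means $w \in W_Jw_0W_P = w_0W_IW_P$. Both product formulas now follow from Proposition \ref{prop:fiber} and \eqref{eq:transverse}.

Assume $wP \in Z$. By Subsection \ref{subsec:fixed}, $\sigma f$ resolves the closure of $(B \cap L_I)\sigma wP/P$. This closure is $X_{\sigma w}$, because the unipotent radical $U_I$ of $P_I$ acts trivially on $X_I$.

Finally let $Y$ be a tower. The point $v_lP \in Z$ is fixed by $B_L$, so $\sigma v_lP$ is the base point of $X_I$. Thus conjugation by $\sigma$ turns the tower of Lemma \ref{lem:fixed} into a tower for $L_I$ with its natural map to $X_I$. Multiplying all its parabolic subgroups by $U_I$, we view it as a tower for $G$. In the Bott-Samelson case its word is $\sigma(\uw^J)$.
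\end{proof}

\begin{remark}
1. In $\Gr(k,n)$, let $I$ consist of the simple roots numbered $k-a+1,\dots,k+b-1$. Then $X_I = X_{b^a}$. So $[X_{b^a}] \cdot [\Xt_\la]$ is zero or a single Bott-Samelson class, whose index can be read off in the Chow ring. This is \eqref{eq:HP}. The case treated in \cite{HMP} is $G = \GL_n$, $P = B$ and $L_I = \GL_{n-1} \times \GL_1$.

2. Hong and Mok \cite{HoM} proved that if $G$ is simple and $P$ is the maximal parabolic subgroup of a long simple root, then every smooth Schubert variety is of the form $X_I$. This includes all cominuscule spaces, and all $G/P$ of Picard rank one in types $A$, $D$ and $E$.

3. For general $G/P$ one cannot replace $X_I$ by an arbitrary smooth Schubert variety. The two Schubert divisors of $\GL_3/B$ are smooth, and their product has two terms already in the Chow ring.
\end{remark}

\section{Products of Bott-Samelson classes}\label{sec:BS}

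\subsection{Series representing Bott-Samelson classes}

Let again $X = \Gr(k,n)$. We use the model of $\Xt_\la$ given in \cite[Section 2.2]{HP}. A point is a family of subspaces $V_{ij} \subset \kk^n$ of dimension $k+j-i$, one for each box $(i,j) \in \la$, such that $V_{i+1,j} \subset V_{ij} \subset V_{i,j+1}$. Here $V_{ij} = E_{k+j-i}$ for $(i,j) \notin \la$, and the map to $X$ is given by $V_{11}$.

Take a variable $y_{ij}$ for each box of $\la$, set $y_{ij} = 0$ for $(i,j) \notin \la$, and put
$$K_{ij} = \frac{p(y_{ij})}{(y_{ij} -_F y_{i+1,j+1})(y_{ij} +_F y_{i+1,j+1} -_F y_{i+1,j} -_F y_{i,j+1})}.$$
We order the boxes lexicographically, starting with $(1,1)$. We expand $K_{ij}$ as a power series in the variables of later boxes, with coefficients in $\L((y_{ij}))$.

\begin{definition}
For $\la \in \P(k,n)$, set
$$\cB_\la(z) = \Res_y \ \prod_{i=1}^k \prod_{j=1}^m (y_{i1} -_F y_{i+1,1} +_F z_j) \prod_{(i,j) \in \la} K_{ij} \ \in \L[[z_1,\dots,z_m]].$$
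This means that for each box in turn we multiply by $K_{ij}$ and take the residue in $y_{ij}$. Each step yields a power series in the remaining variables.
\end{definition}

\begin{lemma}\label{lem:series}
The series $\cB_\la$ represents $[\Xt_\la]$.
\end{lemma}

\begin{proof}
Interpret $y_{ij}$ as $c_1(\det V_{ij}^*)$. The first column is a complete flag in $V_{11}$, so the Chern roots of $V_{11}^*$ are the $y_{i1} -_F y_{i+1,1}$. By Lemma \ref{lem:graph}, it remains to see that the iterated residue computes $\int_{\Xt_\la}$.

Forgetting the $V_{ij}$ in lexicographic order presents $\Xt_\la$ as an iterated $\p^1$-bundle. The step $(i,j)$ is $\p(\cE)$ with $\cE = (V_{i,j+1}/V_{i+1,j}) \otimes \det V_{i+1,j}$ and $\cO(-1) = \det V_{ij}$. Since $V_{i+1,j} \subset V_{i+1,j+1} \subset V_{i,j+1}$, the bundle $\cE$ has the line subbundle $\det V_{i+1,j+1}$, with quotient $\det V_{i,j+1} \otimes \det V_{i+1,j} \otimes \det V_{i+1,j+1}^*$. So the kernel in \eqref{eq:Quillen} is $K_{ij}$.
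\end{proof}

\subsection{Change of basis}

Set $d_{\la\nu} = \scal{\cB_\la}_\nu$. By Corollary \ref{cor:expand} and Lemma \ref{lem:series}, we have $[\Xt_\la] = \sum_\nu d_{\la\nu} [Y_\nu]$. A nonempty skew diagram is \emph{connected} if its boxes are connected through common edges. Up to translation, a connected skew diagram $\tau$ with $k'$ rows and $m'$ columns is $\la/\nu$ for unique $\la,\nu \in \P(k',k'+m')$. We set $d_\tau = d_{\la\nu}$, computed in $\Gr(k',k'+m')$.

\begin{proposition}\label{prop:factor}
We have $d_{\la\nu} = 0$ unless $\nu \leq \la$. For $\nu \leq \la$ we have $d_{\la\nu} = \prod_\tau d_\tau$, where $\tau$ runs over the connected components of $\la/\nu$. In particular $d_{\la\la} = 1$.
\end{proposition}

\begin{proof}
Let $\Sigma = \Xt_\la \times_X Y^\nu$. The two factors are equivariant for $B$ and $B^-$, and $B^-B$ is open in $\GL_n$. So they are in general position. By Kleiman's theorem \cite{Kl}, they are transverse, and the intersection of the two open Schubert cells is dense in $\Sigma$. This intersection is empty unless $\nu \leq \la$, and is irreducible of dimension $|\la|-|\nu|$ if $\nu \leq \la$, see \cite{Ri}. By \eqref{eq:transverse},
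$$d_{\la\nu} = \int_X [\Xt_\la] \cdot \xi^\nu = \int_\Sigma \prod_j \phi(z_j).$$
This proves the first claim.

Let $\nu \leq \la$. Suppose that for some $r \in [1,n-1]$ the sets $A(\la) \cap [1,r]$ and $A(\nu) \cap [1,r]$ have the same size $k'$. In other words, the lattice paths bounding $\la$ and $\nu$ meet after $r$ steps. Cutting both paths at this point gives partitions $\nu' \leq \la'$ in $\P(k',r)$ and $\nu'' \leq \la''$ in $\P(k-k',n-r)$. Let $\Sigma'$ and $\Sigma''$ be the corresponding fiber products, and embed $\Gr(k',r) \times \Gr(k-k',n-r)$ in $X$ by taking direct sums.

Apply Lemma \ref{lem:fixed} to $Y = \Xt_\la$ and $L = \GL_r \times \GL_{n-r}$. The subvariety $Y^0$ is a Bott-Samelson resolution of $X_{\la'} \times X_{\la''}$ for $L$. It is therefore a product of Bott-Samelson resolutions of the two factors. These are unique, so we get a closed embedding $\Xt_{\la'} \times \Xt_{\la''} \to \Xt_\la$ over $X$. With $m' = r-k'$, we also have the closed embedding $Y^{\nu'} \times Y^{\nu''} \to Y^\nu$ over $X$ given by
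$$(W'_\bullet,W''_\bullet) \mapsto (W'_1,\dots,W'_{m'},W'_{m'} \oplus W''_1,\dots,W'_{m'} \oplus W''_{m-m'}).$$
It pulls the classes $z_j$ back to those of the two factors.

Together these give a closed embedding $\Sigma' \times \Sigma'' \to \Sigma$. We have $|\la| = |\la'| + |\la''| + m'(k-k')$ and likewise for $\nu$, so both sides are smooth and irreducible of the same dimension. Hence the embedding is an isomorphism, and $d_{\la\nu} = d_{\la'\nu'} d_{\la''\nu''}$.

If there is no such $r$, then either $n = 1$ and $d_{\la\nu} = 1$, or $\la/\nu$ is connected and meets all $k$ rows and all $m$ columns. The result follows by induction on $n$.
\end{proof}

\begin{definition}\label{def:tiling}
Let $\nu \leq \rho$. A \emph{tiling} of $\rho/\nu$ is an unordered partition $\cT$ of its set of boxes into connected skew diagrams, which can be removed from $\rho$ one at a time, in some order, so that a Young diagram remains at every stage. Set
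$$e_{\rho\nu} = \sum_\cT \prod_{\tau \in \cT} (-d_\tau).$$
Thus $e_{\rho\rho} = 1$. We set $e_{\rho\nu} = 0$ if $\nu \not\leq \rho$.
\end{definition}

\begin{lemma}\label{lem:inverse}
We have $[Y_\rho] = \sum_\nu e_{\rho\nu} [\Xt_\nu]$.
\end{lemma}

\begin{proof}
The matrix $(d_{\la\nu})$ is unitriangular. For $\nu<\rho$, the $(\rho,\nu)$ entry of its inverse is the sum of $(-1)^r \prod_{s} d_{\nu_{s-1}\nu_s}$ over all chains $\rho = \nu_0 > \dots > \nu_r = \nu$. The components of the diagrams $\nu_{s-1}/\nu_s$ form a tiling $\cT$. By Proposition \ref{prop:factor}, the chain contributes $(-1)^r \prod_{\tau \in \cT} d_\tau$.

Fix a tiling $\cT$. For distinct tiles write $\tau \prec \tau'$ if some box of $\tau$ lies immediately below or immediately to the right of some box of $\tau'$. Then $\tau$ has to be removed before $\tau'$, so $\prec$ generates a partial order on $\cT$. Recording the step at which each tile is removed identifies the chains of length $r$ which give $\cT$ with the strictly increasing surjections $\cT \to [1,r]$. Let $n_r$ be their number. Then $\sum_r n_r \binom{x}{r}$ is the strict order polynomial of $\cT$. By Stanley's reciprocity theorem \cite[Section 3.15]{St}, its value at $x = -1$ is $(-1)^{|\cT|}$ times the number of weakly increasing maps $\cT \to \{1\}$. Hence $\sum_r (-1)^r n_r = (-1)^{|\cT|}$.
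\end{proof}

\subsection{The product formula}

\begin{theorem}\label{thm:BS}
Let $\alpha \in \Omega^*(X)$ be represented by $f(z)$ and let $\la \in \P(k,n)$. Then
$$\alpha \cdot [\Xt_\la] = \sum_\rho \scal{f \cB_\la}_\rho \, [Y_\rho] = \sum_{\nu \leq \rho} \scal{f \cB_\la}_\rho \, e_{\rho\nu} \, [\Xt_\nu].$$
For $\alpha = [\Xt_\mu]$ one can take $f = \cB_\mu$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:series}, the product is represented by $f\cB_\la$. Apply Corollary \ref{cor:expand} and then Lemma \ref{lem:inverse}.
\end{proof}

\begin{remark}
Schubert varieties have rational singularities, so $[\Xt_\la] = [Y_\la]$ in Chow groups and in $K$-theory. In these theories all $d_\tau$ vanish and only the empty tiling contributes.
\end{remark}

\section{Some examples}

Write $F(x,y) = x + y + \kappa_1 xy + \kappa_2(x^2y+xy^2) + \cdots$ and
$$b(z) = \sum_{r \geq 0} b_r z^r = \frac{1}{p(z)\phi(z)} = 1 + \kappa_2 z^2 + \cdots.$$

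\subsection{Projective spaces}

Let $m = 1$. Then all partitions are columns and $\Xt_\la = Y_\la$. Hence $d_\tau = 0$ if $\tau$ is a column, and in particular if it is a single box. Such tiles can be discarded in Theorem \ref{intro:BS}. Corollary \ref{cor:expand} shows that $z^r b(z)$ represents $[Y_{1^{n-1-r}}]$. Therefore
\begin{equation}\label{eq:proj}
[\Xt_{1^i}] \cdot [\Xt_{1^j}] = \sum_{r=0}^{i+j-n+1} b_r \, [\Xt_{1^{i+j-n+1-r}}].
\end{equation}
For $k = 1$ we have $Y_{(i)} = \p^i$. The isomorphism $\Gr(1,n) \simeq \Gr(n-1,n)$ preserves Bott-Samelson resolutions, so $[\Xt_{(i)}] = \sum_r b_r [Y_{(i-r)}]$. Thus $d_\tau = b_r$ if $\tau$ is a row of $r$ boxes.

\subsection{The Grassmannian $\Gr(2,4)$}

In $\Omega^*(\Gr(2,4))$ we have
$$[Y_{(21)}]^2 = [Y_{(20)}] + [Y_{(11)}] + \kappa_1 [Y_{(10)}] + \kappa_2 [Y_{(00)}].$$
This case of Theorem \ref{intro:LR} can be seen directly. The left hand side is the class of the surface $X_{(21)} \cap X^{(10)} \simeq \p^1 \times \p^1$. The first three coefficients are determined by $K$-theory. The last one is found by pushing forward to the point, using $[\p^1] = -\kappa_1$, $[\p^2] = \kappa_1^2 - \kappa_2$ and the fact that the blow-up $Y_{(11)}$ of $\p^2$ has class $\kappa_1^2$.

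The same surface represents $[\Xt_{(21)}]^2$. Among the partitions on the right hand side, the only nonempty tile with nonzero weight is the row of two boxes. It gives $[Y_{(20)}] = [\Xt_{(20)}] - \kappa_2[\Xt_{(00)}]$, hence
$$[\Xt_{(21)}]^2 = [\Xt_{(20)}] + [\Xt_{(11)}] + \kappa_1 [\Xt_{(10)}].$$
This agrees with the computation in elliptic cohomology in \cite[Section 4.2]{HP}.

\subsection{Signs}

In Chow groups the structure constants are nonnegative. In $K$-theory, Buch's rule shows that a constant of degree $-r$ becomes nonnegative after multiplication by $(-1)^r$. Both properties already fail for the hyperbolic formal group laws considered in \cite{HP}.

\begin{proposition}\label{prop:signs}
Specialize $F$ to $(x+y-\mu_1xy)/(1+\mu_2xy)$, where $\mu_1$ and $\mu_2$ are any nonzero real numbers. In the Kempf-Laksov basis and in the Bott-Samelson basis, the structure constants of Grassmannians are not all nonnegative. This remains true after multiplying the constants of degree $-r$ by $(-1)^r$.
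\end{proposition}

\begin{proof}
We have $1/p(z) = 1 - \mu_1z - \mu_2z^2$ and $\phi(z) = 1 - \mu_1z$. So $\kappa_1 = -\mu_1$, $b_2 = -\mu_2$ and $b_3 = -\mu_1\mu_2$. By \eqref{eq:proj} and the example of $\Gr(2,4)$, these three nonzero numbers are structure constants for both bases, of degrees $-1$, $-2$ and $-3$. They satisfy $\kappa_1b_2 + b_3 = 0$. Hence neither $(\kappa_1,b_2,b_3)$ nor $(-\kappa_1,b_2,-b_3)$ consists of positive numbers.
\end{proof}

\end{document}
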